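\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\HG}{\mathrm{HG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{Hat Guessing on Books with Any Number of Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Ido, and Przybocki proved that the book graph $B_{d,n}$ has hat-guessing number $1+\sum_{i=1}^d i^i$ once the number of pages $n$ is large enough. We show that the least such $n$ is $\exp((c+o(1))d^{d-1})$ for an explicit constant $c\approx0.266$. We also determine the hat-guessing number of every book up to an absolute constant factor, and determine it asymptotically whenever $\ln n$ grows faster than every power of $d$.
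\end{abstract}

\section{Introduction}\label{sec-intro}
In the hat-guessing game of Butler, Hajiaghayi, Kleinberg, and Leighton~\cite{butler}, an adversary gives each vertex of a graph $G$ a hat in one of $q$ colors. Every vertex then names a color, using a rule that was fixed in advance and depends only on the hats of its neighbors. The rules form a \emph{winning strategy} if, however the hats are chosen, some vertex names the color of its own hat.

\begin{definition}
The \emph{hat-guessing number} $\HG(G)$ is the greatest $q$ such that $G$ has a winning strategy with $q$ colors.
\end{definition}

Books are among the few graphs for which exact values are known. The \emph{book} $B_{d,n}$ consists of a $d$-clique, its \emph{spine}, completely joined to an independent set of $n$ \emph{pages}. For $n$ large in terms of $d$, Bosek, Dudek, Farnik, Grytczuk, and Mazur~\cite{bosek} proved that $\HG(B_{d,n})\ge2^d$, and He and Li~\cite{heli} raised this to $(d+1)!$. In the other direction, a theorem of Gadouleau~\cite{gadouleau} implies that a graph with a vertex cover of size $d$ has hat-guessing number at most
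\[
q_d:=1+\sum_{i=1}^d i^i=(1+O(1/d))d^d.
\]
He, Ido, and Przybocki~\cite{hip} closed the gap by proving that $\HG(B_{d,n})=q_d$ for all sufficiently large $n$.

Their theorem leaves open how many pages are needed, and what happens with fewer. Let $N(d,q)$ be the least $n$ with $\HG(B_{d,n})\ge q$, or $\infty$ if there is none. Random page strategies, as used by Alon, Ben-Eliezer, Shangguan, and Tamo~\cite{abst}, give $N(d,q_d)\le\exp((1+o(1))d^d)$, while the usual counting argument gives only $N(d,q_d)\ge d^{d+1+o(1)}$. For shorter books, the closest earlier result we know is the bound $\HG(B_{d,d^{d+3}})\ge d^{d-2}$ of Alon and Chizewer~\cite{ac}. Our first result shows that the threshold is doubly exponential and finds its logarithm asymptotically.

\begin{theorem}\label{thm-threshold}
The least $n$ for which $\HG(B_{d,n})=1+\sum_{i=1}^d i^i$ is
\[
\exp\big((c+o(1))d^{d-1}\big),\qquad\text{where}\quad c=\max_{1<u<2}\,u\ln u\cdot\ln\frac{u}{2u-2}\approx0.266.
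\]
\end{theorem}

A graph on $d+n$ vertices with a vertex cover of size $d$ is a subgraph of $B_{d,n}$, so the same expression gives the order of the smallest graph attaining the vertex cover bound $q_d$. Our second result makes no assumption on the number of pages.

\begin{theorem}\label{thm-all}
For all $d\ge2$ and $n\ge1$, with absolute implied constants,
\[
\HG(B_{d,n})=
\begin{cases}
\Theta\left(\dfrac{n+d}{\ln(2+n/d)}\right)&\text{if }n\le d^d,\\[3ex]
\Theta\left(\dfrac{d^d\ln(k+1)}{(d-k)\ln d}\right)&\text{if }n>d^d,\text{ where }k=\min\left\{d-1,\dfrac{\ln\ln n}{\ln d}\right\}.
\end{cases}
\]
\end{theorem}

The substance of Theorem~\ref{thm-all} is its second case. The hat-guessing number reaches order $d^{d-1}/\ln d$ at $n=d^d$, and it is still of that order at $n=\exp(d^{100})$. Once it starts to grow again, we can find the leading constant as well.

\begin{theorem}\label{thm-middle}
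Write $n=\exp(d^k)$. If $k\to\infty$ and $d-k\to\infty$, then
\[
\HG(B_{d,n})=(1+o(1))\frac{d^d\ln k}{(d-k)\ln d}.
\]
\end{theorem}

When $d-k$ stays bounded, the growth comes in steps. The following theorem locates all of them, and its case $\alpha=1$ contains Theorem~\ref{thm-threshold}.

\begin{theorem}\label{thm-steps}
Fix $\alpha\in(0,1]\setminus\{\frac12,\frac13,\dots\}$ and let $j=\lfloor1/\alpha\rfloor$. If $q=(\alpha+o(1))d^d$ and $q\le q_d$, then $\ln N(d,q)=(c(\alpha)+o(1))d^{d-j}$, where
\[
c(\alpha)=
\begin{cases}
\displaystyle\max_{1<u<2\alpha}\,u\ln u\cdot\ln\frac{u}{2(u-\alpha)}&\text{if }j=1,\\[2ex]
\displaystyle\max_{1<u<(j+1)\alpha}\big((j+1)\alpha-u\big)(\ln u)^j&\text{if }j\ge2.
\end{cases}
\]
\end{theorem}

For example, for fixed $j$ we get $\HG(B_{d,n})=(1+o(1))d^d/j$ whenever $\ln n=\omega(d^{d-j})$ and $\ln n=o(d^{d-j+1})$. Since $c(\alpha)$ is strictly increasing on each interval $(\frac1{j+1},\frac1j)$, Theorems~\ref{thm-middle} and~\ref{thm-steps} together determine $\HG(B_{d,n})$ asymptotically whenever $\ln n\ge d^{\omega(1)}$.

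Section~\ref{sec-pages} restates the game as a problem about subsets of a grid. Section~\ref{sec-holes} gives the adversary's constructions. In Section~\ref{sec-critical} we show that every small minimal obstruction is close to a set with a short description. Section~\ref{sec-strategies} turns these approximations into guessing strategies and proves the four theorems. Open problems appear in Section~\ref{sec-concl}, and the easier range $n\le d^d$ is treated in the appendix.

\section{Pages and Coverable Sets}\label{sec-pages}
We write $[q]=\{0,\dots,q-1\}$. A \emph{line} is an axis-parallel line, a \emph{box} is a Cartesian product of finite sets (its \emph{sides}), and $\lambda(S)$ is the number of lines meeting a set $S$. Unless stated otherwise, $d$ is large in terms of any fixed parameters. We use freely that $\HG(B_{d,n})$ is nondecreasing in $n$ and that a winning strategy with $q$ colors yields one with fewer colors.

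\begin{definition}
A set $S\subseteq[q]^d$ is \emph{coverable} if one can select a point on each line so that every point of $S$ is selected at least once. It is \emph{critical} if it is minimal under inclusion subject to $\lambda(S)<|S|$.
\end{definition}

We need two results from~\cite[Section~2]{hip}: a set is non-coverable if and only if it has a subset $T$ with $\lambda(T)<|T|$, and every non-coverable set has at least $q_d$ points. Thus the critical sets are the minimal non-coverable sets. No line meets a critical set in exactly one point, since that point could be deleted.

The following reduction underlies the arguments in~\cite{ac,bosek,heli}. Zhai~\cite{zhai} states its analog for proper colorings.

\begin{lemma}\label{lem-reduction}
We have $\HG(B_{d,n})\ge q$ if and only if there are functions $f_1,\dots,f_n:[q]^d\to[q]$ such that every non-coverable subset of $[q]^d$ is mapped onto $[q]$ by one of them.
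\end{lemma}
\begin{proof}
Let $f_1,\dots,f_n$ be the rules of the pages. If the pages have colors $y\in[q]^n$, they are all wrong exactly when the spine coloring lies in $S_y=\{x:f_i(x)\ne y_i\text{ for all }i\}$. For fixed $y$, the rules of the spine amount to selecting a point on each line. Hence the $f_i$ extend to a winning strategy if and only if every $S_y$ is coverable. Finally, a set lies in some $S_y$ if and only if no $f_i$ maps it onto $[q]$.
\end{proof}

\begin{lemma}\label{lem-random}
Let $p,\rho>0$.
\begin{enumerate}
\item[(a)] If a random function $f:[q]^d\to[q]$ satisfies $\Pr(f(S)=[q])\ge p$ for every critical $S$, then $N(d,q)\le\lceil q^d/p\rceil$.
\item[(b)] If a random set $S\subseteq[q]^d$ is non-coverable with probability at least $\rho$, and $\Pr(f(S)=[q])\le p$ for every fixed $f$, then $N(d,q)\ge\rho/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), $n=\lceil q^d/p\rceil$ independent copies of $f$ fail the condition of Lemma~\ref{lem-reduction} with probability at most $2^{q^d}e^{-pn}<1$. For (b), that condition and a union bound give $\rho\le np$.
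\end{proof}

\section{Boxes with Holes}\label{sec-holes}
The adversary starts with a box that is non-coverable with a little room to spare, and uses that room to delete points. Throughout this section $q>d$. For fixed $0<t<1$, let
\[
R=[d+1]^{\lfloor td\rfloor}\times[d]^{d-\lfloor td\rfloor}.
\]
Then $(1-o(1))e^td^d\le|R|\le e^td^d$ and
\[
\lambda(R)=(1-\gamma)|R|,\qquad\text{where}\quad\gamma=\frac{\lfloor td\rfloor}{d(d+1)}=(1+o(1))\frac td.
\]
In particular, deleting fewer than $\gamma|R|$ points leaves a non-coverable set. The \emph{classes} of a function $f:[q]^d\to[q]$ are the $q$ sets $R\cap f^{-1}(a)$. The aim is to delete an entire class of every page.

\begin{lemma}\label{lem-holes}
With $\delta=(1-1/d)\gamma$, the following hold.
\begin{enumerate}
\item[(a)] If $q<|R|<2q$, then $\displaystyle\ln N(d,q)\ge\delta|R|\ln\frac{|R|}{2(|R|-q)}$.
\item[(b)] $\ln(2N(d,q))\ge\delta^j((j+1)q-|R|)$ for every integer $j\ge1$.
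\item[(c)] $\ln(2N(d,q))\ge q\delta^{|R|/q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), delete a uniformly random set of $m=\lceil\delta|R|\rceil<\gamma|R|$ points. A function mapping $R$ onto $[q]$ has at least $2q-|R|$ classes of size one. They all survive with probability at most $(2(|R|-q)/|R|)^m$, and Lemma~\ref{lem-random}(b) applies with $\rho=1$.

For (b) and (c), delete each point independently with probability $\delta$. By Chebyshev's inequality, the remaining set is non-coverable with probability at least $1/2$. If $f$ has class sizes $z_a$, it maps this set onto $[q]$ with probability $\prod_a(1-\delta^{z_a})\le\exp(-\sum_a\delta^{z_a})$. Now (b) follows from $\delta^z\ge\delta^j(j+1-z)$, which holds for integers $z\ge0$ as $\delta\le1/2$, and (c) follows from convexity.
\end{proof}

Deleting scattered points, the adversary can only remove a fraction $O(1/d)$ of the box. Against $\exp(d^k)$ pages it is better to delete whole sub-boxes, each obtained by fixing $O(k)$ coordinates. This removes a fraction of order $1/k$, and the holes are still unpredictable enough.

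\begin{lemma}\label{lem-blocks}
Fix $0<\eps\le1/10$ and let $A=10^5\eps^{-3}$. If $1\le k\le d/\ln d$ and $n\le\exp(d^k)$, then
\[
\HG(B_{d,n})\le(1+4\eps)\frac{d^{d-1}\ln(Ak)}{\ln d}.
\]
\end{lemma}
\begin{proof}
Let $q$ be the ceiling of the right side. We show that $N(d,q)>\exp(d^k)$. Take $t=\eps$ in the definition of $R$, and set
\[
K=\left\lceil\frac{|R|}q\right\rceil,\quad m=\left\lceil\frac{4(k+8)}\eps\right\rceil,\quad b=\left\lfloor\frac dm\right\rfloor,\quad p=\frac\gamma{2K},\quad\eta=\frac{\eps pb}{64}.
\]
Then $K\le d\ln d+1$, $p\ge d^{-3}$, and $m\le40k/\eps\le d$. Since $\gamma\ge\eps/(2d)$, $b\ge d/(2m)$, and $e^\eps\le(1+4\eps)(1-2\eps)$, we also have
\begin{equation}\label{eq-params}
\frac e{Ak}\le\eta K\le\frac12,\qquad K\ln(Ak)\le(1-2\eps)d\ln d+\ln(Ak).
\end{equation}

Group the coordinates into $b$ blocks, each of size between $m$ and $2m$, and write $R=R_1\times\dots\times R_b$ accordingly. In each of $K$ rounds, mark every element of every $R_i$ independently with probability $p$. A point of $R$ is \emph{hit} in a round if one of its $b$ components is marked in that round. Let $S$ be the set of points that are never hit.

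An element is marked at least once with some probability $p'\le pK=\gamma/2$. The points of a line share $b-1$ components, and these must be unmarked if the line meets $S$. Therefore
\[
\E(|S|-\lambda(S))\ge|R|(1-p')^b-(1-\gamma)|R|(1-p')^{b-1}=|R|(1-p')^{b-1}(\gamma-p')\ge\frac{\gamma|R|}4.
\]
As $|S|-\lambda(S)\le|R|$, the set $S$ is non-coverable with probability at least $\gamma/4$.

\begin{claim}
Let $\nu$ be a probability measure on $R$ with $\nu(x)\le d^{-\eps d}$ for all $x$. The points hit in one round have measure at least $\eta$, except with probability at most $\exp(-d^{k+1})$.
\end{claim}
\begin{proof}
Let $\nu_i$ be the marginal on $R_i$, and call $a\in R_i$ \emph{light} if $\nu_i(a)\le|R_i|^{-\eps/4}$. At most $|R_i|^{\eps/4}$ elements of $R_i$ are not light. So the number of points with at most $\eps b/8$ light components is at most
\[
2^b(d+1)^{2m\eps b/8}|R|^{\eps/4}\le2^d(d+1)^{\eps d/2},
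\]
and their measure is at most $1/2$. Let $Y$ be the measure of the points with a marked light component. Then $\E Y\ge\frac12(1-(1-p)^{\eps b/8})\ge\eps pb/32=2\eta$.

Changing the mark of a light $a\in R_i$ changes $Y$ by at most $\nu_i(a)$, and the squares of these numbers sum to at most $\sigma=bd^{-k-8}$. The bounded differences inequality~\cite{mcdiarmid} gives $\Pr(Y\le\E Y-\eta)\le\exp(-2\eta^2/\sigma)\le\exp(-d^{k+1})$.
\end{proof}

Now fix $f$. At least $q/(K+1)$ of its classes have size at most $K$. Call such a class \emph{active} if it has lost at least one new point in every round so far. Give an active class with $z$ remaining points the weight $w(z)=\eta^zz!$, and let $\Phi$ be the total weight. By~\eqref{eq-params}, $w(z-1)/w(z)=1/(\eta z)\ge2$ for $1\le z\le K$. Hence all weights are at most $1$, and initially
\[
\Phi\ge\frac q{K+1}\left(\frac{\eta K}e\right)^K\ge\frac q{K+1}(Ak)^{-K}\ge d^{2\eps d-O(1)}\ge d^{\eps d}.
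\]

Suppose that before some round $\Phi\ge d^{\eps d}$ and no class is empty. Define a probability measure $\nu$ by giving mass $w(z)/(z\Phi)\le d^{-\eps d}$ to each remaining point of an active class with $z$ remaining points. If that class loses $v\ge1$ points, its new weight is
\[
w(z-v)\ge2^{v-1}w(z-1)\ge\frac{v\,w(z)}{\eta z}.
\]
The new total weight is thus at least $\Phi/\eta$ times the measure of the points hit. By the claim, it is at least $\Phi$, except with probability at most $\exp(-d^{k+1})$.

A class that is active after $K$ rounds is empty. It follows that $\Pr(f(S)=[q])\le K\exp(-d^{k+1})$, and Lemma~\ref{lem-random}(b) gives $N(d,q)\ge\frac\gamma{4K}\exp(d^{k+1})>\exp(d^k)$.
\end{proof}

\section{Critical Sets}\label{sec-critical}
To match these constructions we must understand all critical sets whose size is not much more than $d^d$. Throughout this section $q\le q_d$, so a point of $[q]^d$ can be written with $O(d^2\ln d)$ bits. Entropy $H$ and mutual information $I$ use natural logarithms, and we put $\varphi(y)=y-1-\ln y\ge0$.

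Let $S\subseteq[q]^r$ be nonempty and let $X$ be a uniformly random point of $S$. Write $X_J$ for the coordinates of $X$ indexed by $J$, and $X_{-i}$ for all but the $i$-th. Let $\ell_i(x)$ be the number of points of $S$ on the line through $x$ in direction $i$. We measure how far $S$ is from a box by Han's \emph{dual total correlation}~\cite{han},
\[
\tau(S)=H(X)-\sum_{i=1}^rH(X_i\mid X_{-i})=\ln|S|-\sum_{i=1}^r\E\ln\ell_i(X).
\]
We also put $D(S)=|S|\tau(S)$ and $D(\emptyset)=0$.

For $0\le j<r$, let $g_j$ be the average of $I(X_i;X_{-i}\mid X_J)=H(X_i\mid X_J)-H(X_i\mid X_{-i})$ over all $j$-sets $J$ and all $i\notin J$. Conditioning reduces entropy, so $g_0\ge\dots\ge g_{r-1}=0$. The chain rule, averaged over all orders of the coordinates, shows that a uniformly random $j$-set $J$ satisfies
\begin{equation}\label{eq-chain}
\E_J\Big[H(X\mid X_J)-\sum_{i\notin J}H(X_i\mid X_{-i})\Big]=g_j+\dots+g_{r-1}.
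\end{equation}
In particular $\tau(S)=g_0+\dots+g_{r-1}\ge0$, and so
\begin{equation}\label{eq-g}
g_j\le\frac{\tau(S)}{j+1},\qquad g_j+\dots+g_{r-1}\le\frac{r-j}r\,\tau(S).
\end{equation}

\begin{lemma}\label{lem-critical}
If $S\subseteq[q]^d$ is critical and $|S|=e^td^d$, then $\tau(S)\le t$ and $\sum_i\Pr(\ell_i(X)>d^2)\le t/(\ln d-1)$.
\end{lemma}
\begin{proof}
We have $\sum_i\E(1/\ell_i(X))=\lambda(S)/|S|<1$. Hence
\[
\sum_i\E\,\varphi\big(d/\ell_i(X)\big)\le-d\ln d+\sum_i\E\ln\ell_i(X)=t-\tau(S).
\]
Both statements follow, since $\varphi\ge0$ and $\varphi(d/\ell)\ge\ln d-1$ for $\ell>d^2$.
\end{proof}

Next we find boxes in which $S$ is dense. Ellis, Friedgut, Kindler, and Yehudayoff~\cite{efky} used entropy to approximate nearly extremal sets for the Loomis--Whitney inequality by boxes. The idea of exploiting small dual total correlation by conditioning on some of the coordinates comes from Austin~\cite{austin}. We prove the form that we need.

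\begin{lemma}\label{lem-box}
Let $r\ge2$, let $S\subseteq[q]^r$ be nonempty, and put $\tau=\tau(S)$. There is a random box $B=B_1\times\dots\times B_r$, jointly distributed with $X$ and containing $X$, such that each $|B_i|$ is distributed as $\ell_i(X)$ and
\[
I(X;B)\le4\tau,\qquad\E\ln\frac{|S|}{|S\cap B|}\le4\tau,\qquad\E\ln\frac{|B|}{|S\cap B|}\le3\tau.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq-g} and averaging, the coordinates can be split into sets $J,J'$ of sizes $\lfloor r/2\rfloor,\lceil r/2\rceil$ with
\begin{equation}\label{eq-split}
\sum_{i\in J'}I(X_i;X_{-i}\mid X_J)+\sum_{i\in J}I(X_i;X_{-i}\mid X_{J'})\le2\tau.
\end{equation}
Moreover, $I(X_J;X_{J'})=H(X)-H(X_J\mid X_{J'})-H(X_{J'}\mid X_J)\le\tau$.

Given $X$, choose independently for each $i\in J'$ a uniformly random point $Z^i\in S$ agreeing with $X$ on $J\cup\{i\}$. Let $B_i$ be the set of $i$-th coordinates of the points of $S$ on the line through $Z^i$ in direction $i$. Then $X_i\in B_i$. As $Z^i$ is uniform on $S$, the size $|B_i|$ has the required distribution. As $B_i$ is a function of $Z^i_{-i}$, we have $I(X_i;B_i\mid X_J)\le I(X_i;X_{-i}\mid X_J)$. Given $X$, the $B_i$ are independent, and the law of $B_i$ depends only on $X_J$ and $X_i$. Subadditivity of entropy therefore shows that $B_{J'}=\prod_{i\in J'}B_i$ satisfies
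\[
I(X_{J'};B_{J'})\le I(X_{J'};X_J)+I(X_{J'};B_{J'}\mid X_J)\le\tau+\sum_{i\in J'}I(X_i;X_{-i}\mid X_J).
\]

Keep only the joint law of $(X_{J'},B_{J'})$ from this construction, and define a joint law of $(X_J,B_J)$ symmetrically. Now, given $X$, draw $B_J$ from its conditional law given $X_J$, independently draw $B_{J'}$ from its conditional law given $X_{J'}$, and let $B=B_J\times B_{J'}$. By~\eqref{eq-split},
\[
I(X;B)\le I(X_J;B_J)+I(X_{J'};B_{J'})\le4\tau.
\]
The other two bounds follow from $\E\ln|S\cap B|\ge H(X\mid B)\ge\ln|S|-4\tau$ and $\E\ln|B|=\ln|S|-\tau$.
\end{proof}

Inside a box, we use the standard principle that a function of small total influence is close to one of low degree (see~\cite{odonnell}). Let $V_k(B)$ be the span of the real functions on $B$ that depend on at most $k$ coordinates. If $B$ has side lengths $a_i$, then
\[
\dim V_k(B)=\sum_{|J|\le k}\prod_{i\in J}(a_i-1).
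\]
Below, a \emph{description} of a set is a self-delimiting binary string that determines it, given the numerical parameters $d,q,r,k,\eta$.

\begin{lemma}\label{lem-degree}
Let $1\le k\le r\le d$ be integers and let $1/d\le\eta\le1/4$. Let $S\subseteq[q]^r$, let $B\subseteq[q]^r$ be a box with $T=S\cap B\ne\emptyset$, and put
\[
\Delta=\frac{D(S)+|T|\,\varphi(|T|/|B|)}k.
\]
There is a set $C\subseteq B$ with a description of at most $d^3\dim V_k(B)$ bits such that $|C\setminus S|\le\Delta/(1-3\eta)^2$ and $|T\setminus C|\le\Delta/\eta^2$.
\end{lemma}
\begin{proof}
We first show that $D(T)\le D(S)$. Let $Y$ be the indicator of $X_1\in B_1$, which splits $S$ into two sets $S',S''$. Since $Y$ is a function of $X_{-i}$ for every $i>1$,
\[
\frac{D(S')+D(S'')}{|S|}=H(X\mid Y)-\sum_iH(X_i\mid X_{-i},Y)=\tau(S)-H(Y)+H(Y\mid X_{-1})\le\tau(S).
\]
Thus restricting one coordinate does not increase $D$, and we may restrict them one at a time.

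Use the counting inner product on $B$, and let $1_T=\sum_JF_J$ be the orthogonal (Efron--Stein) decomposition~\cite[Section~8.3]{odonnell}. Here $F_J$ depends only on the coordinates in $J$ and has mean zero in each of them. Put $\beta=|T|/|B|$, and let $\ell_i$ now refer to $T$. Summing the squared deviation of $1_T$ from its mean on each line of $B$ gives
\[
\sum_J|J|\,\|F_J\|^2=\sum_{x\in T}\sum_i\Big(1-\frac{\ell_i(x)}{a_i}\Big)\le\sum_{x\in T}\sum_i\ln\frac{a_i}{\ell_i(x)}=D(T)+|T|\ln\frac1\beta.
\]
Subtracting $\sum_{J\ne\emptyset}\|F_J\|^2=(1-\beta)|T|$, we find that $F=\sum_{|J|\le k}F_J$ satisfies $\|1_T-F\|^2\le\Delta$.

Let $v=\dim V_k(B)$. Round the coefficients of $F$ in a predetermined orthonormal basis of $V_k(B)$ to multiples of $\eta/v$. The resulting function $\widetilde F$ is within $\eta$ of $F$ at every point. Let $C=\{x\in B:\widetilde F(x)\ge1-2\eta\}$. Then $F\ge1-3\eta$ on $C\setminus S$ and $F<1-\eta$ on $T\setminus C$, which gives both error bounds. To describe $C$, list the $\sum_ia_i\le dv$ elements of the sides, at $O(d\ln d)$ bits each, and the $v$ rounded coefficients. As $\|F\|^2\le q^d$, each coefficient takes $O(d^2\ln d)$ bits.
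\end{proof}

We now prove three approximation results, of increasing accuracy and cost. The first is the counterpart of Lemma~\ref{lem-blocks}.

\begin{lemma}\label{lem-coarse}
Fix $0<\eps<1/2$, and let $k\le d$ be an integer that is large in terms of $\eps$. There is a family of at most $\exp(d^{4k})$ subsets of $[q]^d$ that contains, for every critical $S$ with $|S|\le d^d(\ln k)^2$, a set $C$ with
\[
|S\setminus C|\le\eps|S|,\qquad|C\setminus S|\le k^{\eps-1}|S|.
\]
\end{lemma}
\begin{proof}
Put $t_0=2\ln\ln k$ and $A=100/\eps$, so that $\tau(S)\le t_0$. Let $B$ be the random box of Lemma~\ref{lem-box}. Call a box \emph{good} if its sides have length at most $d^2$ and $\ln(|B|/|S\cap B|)\le At_0$. By Lemma~\ref{lem-critical} and Markov's inequality, $B$ fails to be good with probability at most $t_0/(\ln d-1)+3/A\le\eps/20$.

For $x\in S$, let $\kappa(x)$ be the relative entropy of the law of $B$ given $X=x$ with respect to the law of $B$. Its average is $I(X;B)\le4t_0$. So all but at most $\eps|S|/5$ points $x\in S$ satisfy both $\kappa(x)\le40t_0/\eps$ and $\Pr(B\text{ is good}\mid X=x)\ge1/2$. For such a point, let $\rho(x)$ be the unconditional probability that $B$ is good and contains $x$. The data processing inequality, applied to this event, gives $\kappa(x)\ge\frac12\ln(1/\rho(x))-\ln2$. Hence
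\[
\rho(x)\ge\tfrac14(\ln k)^{-160/\eps}.
\]
Sampling $L=\lfloor k^{\eps/2}\rfloor$ independent copies of $B$, we conclude that some collection of at most $L$ good boxes covers all but at most $\eps|S|/2$ points of $S$.

Apply Lemma~\ref{lem-degree} with $\eta=1/4$ to each of these boxes, and let $C$ be the union of the resulting sets. Each application has $\Delta\le(A+1)t_0|S|/k$. The errors of either kind therefore total at most
\[
16L(A+1)t_0|S|/k\le k^{\eps-1}|S|\le\eps|S|/2.
\]
A good box has $\dim V_k(B)\le(1+\sum_i(a_i-1))^k\le d^{3k}$, so $C$ is determined by at most $Ld^{3k+3}$ bits. There are at most $\exp(d^{4k})$ such sets.
\end{proof}

The second result has the sharp constant: the proportion $t/d$ of holes is exactly the one used in Lemma~\ref{lem-holes}. We write $d^{d-\omega(1)}$ for a quantity that is $o(d^{d-a})$ for every fixed $a$.

\begin{lemma}\label{lem-sharp}
There is a family of at most $\exp(d^{d-\omega(1)})$ subsets of $[q]^d$ that contains, for every critical $S$ with $|S|=e^td^d\le d^{d+2}$, a set $C$ with
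\[
|S\setminus C|\le2d^{-1/8}|S|,\qquad|C\setminus S|\le\big(1+O(d^{-1/4})\big)\frac td|S|.
\]
\end{lemma}
\begin{proof}
Let $r=\lfloor d^{1/2}\rfloor$, $h=\lceil d^{1/4}\rceil$, and $k=r-h$. For a set $J$ of $d-r$ coordinates, let $S_w\subseteq[q]^r$ be the fiber of $S$ over $w\in[q]^J$. The expression in brackets in~\eqref{eq-chain} equals $\sum_wD(S_w)/|S|$. By~\eqref{eq-g} and Lemma~\ref{lem-critical}, we can choose $J$ with
\[
\sum_wD(S_w)\le\frac{rt}d|S|.
\]
Also $\sum_w\lambda(S_w)\le\lambda(S)<|S|$, where $\lambda(S_w)$ counts lines of $[q]^r$. Call a nonempty fiber \emph{good} if $\tau(S_w)\le d^{-1/4}$ and $\lambda(S_w)\le d^{1/8}|S_w|$. The other fibers contain at most $(td^{-1/4}+d^{-1/8})|S|$ points in total.

For each good fiber, Lemma~\ref{lem-box} provides a box $B_w$ such that $T_w=S_w\cap B_w$ satisfies
\[
\ln\frac{|S_w|}{|T_w|}+\ln\frac{|B_w|}{|T_w|}\le7\tau(S_w).
\]
Apply Lemma~\ref{lem-degree} to $S_w$ and $B_w$ with $\eta=d^{-1/4}$. Let $C$ have the resulting sets as its fibers over the good $w$, and no other points. Since $\varphi(e^{-z})\le z^2/2$ for $z\ge0$, we have $|T_w|\varphi(|T_w|/|B_w|)\le25\tau(S_w)D(S_w)$. The values of $\Delta$ therefore sum to at most
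\[
\frac{1+25d^{-1/4}}k\cdot\frac{rt}d|S|=\big(1+O(d^{-1/4})\big)\frac td|S|,
\]
which gives the bound on $|C\setminus S|$. As $t\le2\ln d$, we also get
\[
\frac{|S\setminus C|}{|S|}\le td^{-1/4}+d^{-1/8}+7d^{-1/4}+O(td^{-1/2})\le2d^{-1/8}.
\]

It remains to describe $C$. Let $a_i$ be the side lengths of $B_w$. At least $|T_w|/a_i$ lines in direction $i$ meet $T_w$, so $\sum_i1/a_i\le\lambda(S_w)/|T_w|\le2d^{1/8}$. The space $V_k(B_w)$ is spanned by functions that ignore some $h$ coordinates, and hence
\[
\dim V_k(B_w)\le|B_w|\sum_{|U|=h}\prod_{i\in U}\frac1{a_i}\le2|S_w|\frac{(2d^{1/8})^h}{h!}\le2^{-h}|S_w|.
\]
Listing $J$, the good $w$, and the corresponding descriptions takes $O(d^32^{-h}d^{d+2})=d^{d-\omega(1)}$ bits.
\end{proof}

When $q=q_d$, a critical set may have only $q$ points, and then we cannot afford to lose any of them. The third result lets us list such sets exactly.

\begin{lemma}\label{lem-count}
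Let $t_1=d^{-1/10}$. The number of critical sets $S\subseteq[q]^d$ with $|S|\le e^{t_1}d^d$ is at most $\exp(o(d^{d-1}))$.
\end{lemma}
\begin{proof}
Let $s=|S|$, $r=\lceil(\ln d)^2\rceil$, and $\kappa=rt_1/(d-r+1)$. For a set $J$ of $d-r$ coordinates, define a probability distribution on $[q]^d$ by
\[
Q(x)=\Pr(X_J=x_J)\prod_{i\notin J}\Pr(X_i=x_i\mid X_J=x_J),
\]
with $Q(x)=0$ if the first factor vanishes. Its support contains $S$. By~\eqref{eq-g} and Lemma~\ref{lem-critical}, we can choose $J$ so that
\[
\E\ln\frac1{sQ(X)}=\sum_{i\notin J}H(X_i\mid X_J)-H(X\mid X_J)\le\sum_{i\notin J}I(X_i;X_{-i}\mid X_J)\le\kappa.
\]

The pair $(s,Q)$ is determined by $J$ and the sizes of the sections $\{x\in S:x_J=w,\ x_i=a\}$ with $i\notin J$. No line meets $S$ in exactly one point, so by induction on the dimension each nonempty section has at least $2^{r-1}$ points. Thus at most $rs2^{1-r}=d^{d-\omega(1)}$ sections are nonempty. Each can be named, together with its size, in $d^3$ bits. So there are at most $\exp(d^{d-\omega(1)})$ possible pairs $(s,Q)$.

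Fix one, and put $y_x=sQ(x)$ for $x$ in the support of $Q$. Since $\sum_xy_x=s$, every $S$ giving this pair satisfies
\[
\sum_{x\in S}\varphi(y_x)+\sum_{x\notin S}y_x=\sum_{x\in S}\ln\frac1{y_x}\le\kappa s.
\]
The number of sets satisfying this inequality is at most $e^{r\kappa s}\prod_x(e^{-r\varphi(y_x)}+e^{-ry_x})$. Both terms of each factor are at most $1$. For $y\ge1/2$ we have $e^{-ry}\le2ye^{-r/2}$, and for $y<1/2$ we have $e^{-r\varphi(y)}=(ye^{1-y})^r\le ey(\sqrt e/2)^{r-1}$. Hence the factor indexed by $x$ is at most $1+y_x/d^2$. The number of sets is thus at most $\exp(r\kappa s+s/d^2)=\exp(o(d^{d-1}))$.
\end{proof}

\section{Guessing Strategies}\label{sec-strategies}
A typical page will pick an approximating set $C$ and spread its $q$ guesses evenly over it. For $C\subseteq[q]^d$, let $f_C$ be the random function that is $0$ outside $C$ and splits $C$ uniformly at random into color classes of prescribed sizes $z_0,\dots,z_{q-1}$, which differ by at most one.

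\begin{lemma}\label{lem-onto}
Let $S,C\subseteq[q]^d$, and put $M=|C|$ and $m=|C\setminus S|$.
\begin{enumerate}
\item[(a)] If $M\le2q$ and $|C\cap S|>q$, then $\Pr(f_C(S)=[q])\ge\big(2(|C\cap S|-q)/M\big)^m$.
\item[(b)] Let $0<\xi<1$ and $4/(\xi^2M)\le\delta\le\xi^2/4$. If $M\ge2q$ and $m\le(1-\xi)\delta M$, then $\Pr(f_C(S)=[q])\ge\frac12\prod_a(1-\delta^{z_a})$.
\item[(c)] If $|S|\ge12q$ and $f$ is a uniformly random function, then $\Pr(f(S)=[q])\ge\frac12\exp(-2qe^{-|S|/(2q)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), by symmetry it suffices to fix the classes and bound the probability $P_m$ that a uniformly random $m$-subset of $C$ contains no class. In (a) there are $M-q$ classes of size two, and the others have size one. Hence
\[
P_m=\prod_{i=0}^{m-1}\frac{2(M-q-i)}{M-i}\ge\left(\frac{2(M-m-q)}M\right)^m.
\]

For (b), let $W$ contain each point of $C$ independently with probability $\delta$. It contains no class with probability $P=\prod_a(1-\delta^{z_a})\ge e^{-2q\delta^2}\ge e^{-\delta^2M}$. Since $P_m$ is nonincreasing in $m$, we have $P\le P_m+\Pr(|W|<m)$. By Chernoff's bound, $\Pr(|W|<m)\le e^{-\xi^2\delta M/2}\le e^{-1-\delta^2M}\le P/2$.

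For (c), put $s=|S|$ and draw a Poisson number, with mean $s/2$, of independent uniform colors. Every color appears with probability $(1-e^{-s/(2q)})^q\ge\exp(-2qe^{-s/(2q)})\ge e^{-q}$. More than $s$ colors are drawn with probability at most $e^{-s/6}\le e^{-q}/2$, and subtracting gives the result.
\end{proof}

We now prove Theorem~\ref{thm-steps}, and with it Theorem~\ref{thm-threshold}.

\begin{proof}[Proof of Theorem~\ref{thm-steps}]
For the lower bound, let $u$ attain the maximum defining $c(\alpha)$. Then $1<u<2$, so we may apply Lemma~\ref{lem-holes} with $t=\ln u$. We have $|R|=(u+o(1))d^d$ and $\delta=(\ln u+o(1))/d$. Part (a) if $j=1$, or part (b) if $j\ge2$, gives $\ln N(d,q)\ge(c(\alpha)-o(1))d^{d-j}$.

For the upper bound, choose $f$ by one of the following methods, each with probability $1/3$.
\begin{enumerate}
\item[(i)] Take a uniformly random function.
\item[(ii)] Pick uniformly one of the critical sets counted in Lemma~\ref{lem-count}, and take a function mapping it onto $[q]$. This is possible because the set has at least $q_d\ge q$ points.
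\item[(iii)] Pick $C$ uniformly from the family of Lemma~\ref{lem-sharp}, and take $f_C$.
\end{enumerate}
Since $\ln q^d=O(d^2\ln d)$, by Lemma~\ref{lem-random}(a) it suffices to show that, uniformly over critical $S$,
\begin{equation}\label{eq-goal}
-\ln\Pr(f(S)=[q])\le(c(\alpha)+o(1))d^{d-j}.
\end{equation}

Write $|S|=ud^d$ and $t=\ln u$. If $u>d^2$, then~\eqref{eq-goal} follows from method (i) and Lemma~\ref{lem-onto}(c). If $j=1$ and $t\le t_1=d^{-1/10}$, it follows from method (ii). In all other cases we use method (iii). The set $C$ that approximates $S$ is picked with probability $\exp(-o(d^{d-j}))$, so it is enough to prove~\eqref{eq-goal} for this $f_C$. Put $M=|C|=(1+O(d^{-1/8}))ud^d$ and $m=|C\setminus S|$. If $j\ge2$, then $j\alpha<1$, so $M>jq$.

Suppose first that $M<2q$. Then $j=1$, $t>t_1$, and $u\le2+o(1)$. We have
\[
|C\cap S|-q\ge(1-2d^{-1/8})ud^d-q\ge(1-o(1))(u-\alpha)d^d.
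\]
The last step is immediate if $\alpha<1$. If $\alpha=1$, it holds because $u-1\ge d^{-1/10}$ and $q\le(1+O(1/d))d^d$. Lemma~\ref{lem-onto}(a) now gives
\[
-\ln\Pr(f_C(S)=[q])\le m\ln\frac M{2(|C\cap S|-q)}.
\]
The logarithm on the right is nonnegative and at most $\ln\frac u{2(u-\alpha)}+o(1)$, while $m\le(1+o(1))u\ln u\cdot d^{d-1}$. Since $u\ln u\cdot\ln\frac u{2(u-\alpha)}\le c(\alpha)$ for every $u>1$, this proves~\eqref{eq-goal}.

Suppose now that $M\ge2q$. Lemma~\ref{lem-onto}(b) applies with $\xi=d^{-1/4}$ and $\delta=(1+d^{-1/10})\max\{t,t_1\}/d$, because $m\le(1+O(d^{-1/8}))tM/d$ and $t\le2\ln d$. In the sum $-\sum_a\ln(1-\delta^{z_a})$, the classes of size at least $j+1$ contribute at most $2q\delta^{j+1}=o(d^{d-j})$. There are no other classes unless $j\ge2$ and $jq<M<(j+1)q$. In that case $u$ is bounded, and the other classes are $(j+1)q-M$ classes of size $j$. They contribute
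\[
(1+o(1))\big((j+1)q-M\big)\delta^j=\Big(\big((j+1)\alpha-u\big)(\ln u)^j+o(1)\Big)d^{d-j},
\]
and~\eqref{eq-goal} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-middle}]
Let $\mu=d^d\ln k/((d-k)\ln d)$ and fix $0<\eps\le1/10$. If $k\le d/\ln d$, Lemma~\ref{lem-blocks} gives $\HG(B_{d,n})\le(1+4\eps+o(1))\mu$. If $k>d/\ln d$, then $\mu=(1-o(1))d^d/(d-k)$. Apply Lemma~\ref{lem-holes}(c) with $t=\eps$ and $q=\lceil e^{3\eps}d^d/(d-k)\rceil$. As $\delta=d^{-1-o(1)}$ and $|R|/q\le e^{-2\eps}(d-k)$, we get
\[
\ln(2N(d,q))\ge d^{d-1}d^{-(1-\eps)(d-k)}=d^{k-1+\eps(d-k)}>2d^k.
\]
So $N(d,q)>n$, and $\HG(B_{d,n})\le(e^{3\eps}+o(1))\mu$.

For the lower bound, let $q=\lfloor(1-5\eps)\mu\rfloor=o(d^d)$ and $k_0=\lfloor k/5\rfloor$. Lemma~\ref{lem-coarse}, applied with $k_0$, gives a family of at most $\exp(d^{k-1})$ sets. With probability $1/2$ let $f$ be uniformly random, and otherwise let $f=f_C$ for a uniformly random member $C$ of this family. Let $S$ be critical.

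If $|S|>d^d(\ln k_0)^2$, then $|S|/(2q)\ge2(d-k)\ln d$. By Lemma~\ref{lem-onto}(c), the uniformly random function maps $S$ onto $[q]$ with probability at least $\frac12\exp(-2d^{k-1})$.

Otherwise, let $C$ approximate $S$ and put $\delta=k^{2\eps-1}$. Then $|C|\ge(1-\eps)d^d$ and $|C\setminus S|\le\delta|C|/2$. Every class of $f_C$ has size $z_a\ge(1-\eps)d^d/q-1$. Since $(1-2\eps)(1-\eps)\ge(1+\eps)(1-5\eps)$, it follows that
\[
\sum_a\delta^{z_a}\le q\,d^{1-(1+\eps)(d-k)}\le d^{k+1-\eps(d-k)}\le d^{k-1}.
\]
By Lemma~\ref{lem-onto}(b) with $\xi=1/2$, the function $f_C$ maps $S$ onto $[q]$ with probability at least $\frac12\exp(-2d^{k-1})$.

In both cases $\Pr(f(S)=[q])\ge\frac14\exp(-3d^{k-1})$, so Lemma~\ref{lem-random}(a) gives $N(d,q)\le\exp(d^k)=n$. Letting $\eps\to0$ completes the proof.
\end{proof}

The last ingredient is proved in the appendix.

\begin{lemma}\label{lem-short}
For $1\le n\le d^d$, we have $\HG(B_{d,n})=\Theta\big((n+d)/\ln(2+n/d)\big)$.
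\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
For bounded $d$, both sides lie between positive constants. By Lemma~\ref{lem-short}, we may therefore assume that $d$ is large and $n>d^d$, so that $1\le k\le d-1$. By Theorem~\ref{thm-middle}, there is an absolute constant $k_1\ge2$ such that the estimate holds whenever $k_1\le k\le d-k_1$.

If $k<k_1$, the claimed order is $d^{d-1}/\ln d$. The upper bound follows from Lemma~\ref{lem-blocks}, and the lower bound from Lemma~\ref{lem-short} applied to $B_{d,d^d}$. If $k>d-k_1$, the claimed order is $d^d$. The upper bound is $q_d$, and the lower bound follows by using only $\lceil\exp(d^{d-k_1-1})\rceil$ of the pages.
\end{proof}

\section{Concluding Remarks}\label{sec-concl}
For $d^d\le n\le\exp(d^{O(1)})$ we have found only the order of magnitude of $\HG(B_{d,n})$. In this range a constant factor in the density of the holes affects the leading constant of the answer, and Lemmas~\ref{lem-blocks} and~\ref{lem-coarse} do not control the density that precisely.

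\begin{question}
For fixed $k>1$ and $n=\lceil\exp(d^k)\rceil$, does $\HG(B_{d,n})\ln d/d^{d-1}$ converge as $d\to\infty$? If so, what is the limit?
\end{question}

By Theorem~\ref{thm-middle}, the upper and lower limits are both $(1+o(1))\ln k$ as $k\to\infty$.

Theorem~\ref{thm-steps} omits $\alpha=1/j$ for $j\ge2$, where $\ln N(d,q)$ passes from order $d^{d-j}$ to order $d^{d-j+1}$. This does not affect the asymptotics of the hat-guessing number, but the transition itself is not understood.

\begin{question}
For fixed $j\ge2$, how far above $d^d/j$ must $q$ be for $\ln N(d,q)$ to have order $d^{d-j+1}$?
\end{question}

\section{Appendix}
We prove Lemma~\ref{lem-short}. The upper bound is the usual counting argument (compare~\cite{gadgeor}). The lower bound refines the union bound of Alon and Chizewer~\cite{ac} by running it only over critical sets, which we count through small dominating subsets in the manner of Sapozhenko~\cite{sapozhenko}.

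\begin{lemma}\label{lem-crude}
If $q\ge6d$, then $[q]^d$ has at most $(q/d)^{3s}$ critical subsets of size $s$.
\end{lemma}
\begin{proof}
Let $S$ be critical of size $s$, so that $s\ge d^d$. Select each of its points independently with probability $d^{-1/2}$. A line containing $\ell\ge1$ points of $S$ has no selected point with probability at most $e^{-\ell/\sqrt d}\le\sqrt d/\ell$. So the expected number of incidences between $S$ and lines with no selected point is at most $\sqrt d\,\lambda(S)<s\sqrt d$. Add to the selection every point of $S$ lying on more than $d/2$ such lines. For some outcome, this gives a set $T\subseteq S$ with $|T|\le3s/\sqrt d$ such that every point of $S$ lies on at least $d/2$ lines meeting $T$.

Fewer than $s$ lines meet $T$, so at most $2sq/d$ points of $[q]^d$ lie on at least $d/2$ of them. Given $T$, there are thus at most $(2eq/d)^s\le(q/d)^{2s}$ choices for $S$.

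By minimality, $S$ is connected under the relation of sharing a line. Hence $T$ is connected in the graph joining points at Hamming distance at most $3$, whose degrees are at most $(dq)^3$. In a graph of maximum degree $\Delta$, each vertex lies in at most $(e\Delta)^v$ connected $v$-sets. The number of choices for $T$ is therefore at most
\[
sq^d(ed^3q^3)^{3s/\sqrt d}=q^{O(s/\sqrt d)}\le(q/d)^s,
\]
where the last step uses $\ln q\le(1+\ln d)\ln(q/d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-short}]
Suppose the players win with $q\ge2$ colors. Under a uniformly random coloring, all pages are wrong with probability $(1-1/q)^n$, and some spine vertex is right with probability at most $d/q$. Thus $(1-1/q)^n\le d/q$, so $n\ge(q-1)\ln(q/d)$. This gives the upper bound.

If $n<1000d$, the lower bound follows from $\HG(B_{d,n})\ge\HG(K_{d+1})=d+1$. Otherwise let $q=\lfloor n/(10\ln(n/d))\rfloor\ge6d$. Since $n\le d^d$, we have $q\le d^d/(10(d-1)\ln d)$, and so $q\ln q\le d^d/5$. Choose $f_1,\dots,f_n$ independently and uniformly at random, and define $S_y$ as in the proof of Lemma~\ref{lem-reduction}. By Lemma~\ref{lem-crude}, the expected number of pairs $(y,S)$ with $S\subseteq S_y$ critical is at most
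\[
q^n\sum_{s\ge d^d}(q/d)^{3s}e^{-ns/q}\le q^n\sum_{s\ge d^d}e^{-ns/(2q)}\le2\exp\left(n\ln q-\frac{nd^d}{2q}\right)<1.
\]
So for some choice of the functions every $S_y$ is coverable, and $\HG(B_{d,n})\ge q$.
\end{proof}

\end{document}
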